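\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\Gt}{\widetilde G}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}

\title{Radial Mirrors and the Exact QNM Convergence Region\\ of Static Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the direct-plus-image lightcone condition governs the quasinormal mode (QNM) expansion for a general class of radial potentials. Besides standard behaviour at the two ends, we require only that the potential be holomorphic on both sides of a vertical line in the complex tortoise plane, with at most inverse-square singularities on that line. Once both lightcones have passed, the modes and the branch cut converge geometrically to the retarded Green function. The threshold is sharp: a Liouville-type argument forces a complex-time singularity at the image distance, and the expansion diverges at almost every earlier time. Nothing is assumed about frequencies or residues. The theorem applies to Reissner--Nordstr\"om black holes of every charge, including the extremal one, in every dimension $D\geq4$. It also applies to the Hayward black hole, which has a bounce radius although it has no curvature singularity. For four-dimensional charged black holes we also derive the high-overtone residues and prove convergence mode by mode.
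\end{abstract}

\section{Motivation and main idea}

At fixed multipole, Leaver's decomposition \cite{Leaver} writes the retarded Green function of a black hole as
\begin{equation}
 G(t;x,x')=\sum_n g_n(x,x')\,\re^{-\ii\omega_nt}+G_{\rm cut}(t;x,x').
 \label{eq:leaver}
\end{equation}
Here $t$ is the time elapsed since the impulse, and $x=r_*-C$ is the tortoise coordinate measured from a point called the bounce radius. The residues $g_n$ grow exponentially with the overtone number, so the series is useless at early times. For Schwarzschild, asymptotic and numerical studies \cite{Andersson,CO,ACW,AWprice,AW,DeAmicis} give the convergence region
\begin{equation}
 t>L,\qquad L=\max\{|x-x'|,|x+x'|\}=|x|+|x'| .
 \label{eq:region}
\end{equation}

Two explanations of \eqref{eq:region} have been offered. Arnaudo and Withers \cite{AW} attribute it to a complex-time singularity of $G$, produced by a null ray that bounces off $r=0$. Kehagias and Riotto \cite{KR} fold the radial line at $x=0$ and read $|x+x'|$ as the distance from an image source. Their argument assumes that the prefactors of the residues are subexponential in $n$. Since a line can be folded anywhere, this assumption is what selects the bounce radius.

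More recent work treats Kerr by combining high-damping asymptotics with numerical residues \cite{AWKerr,CKB,Motohashi}. It locates the bounce radii from the real parts of the optical coordinates of complex turning points. Ref.~\cite{AWKerr} also analyses a scalar field on Reissner--Nordstr\"om (RN), and we do not claim the position of that bounce radius as new. These studies treat one background at a time and rely on unproved inputs, such as the absence of a further exponential rate in a reference amplitude \cite{CKB}. Completeness of QNMs has been established for potentials with discontinuities \cite{Ching} and for the solvable P\"oschl--Teller potential \cite{Beyer}.

We show here that \eqref{eq:region} follows from a property of the potential alone. Suppose that $V(x)$ continues holomorphically to both half-planes $\RE x>0$ and $\RE x<0$, and is only mildly singular on the line between them. At large damping the waves $\re^{\pm\ii\omega x}$ neither grow nor decay along this line. Both boundary conditions can therefore be carried to $x=0$ at bounded cost. This proves a strong form of the assumption of Ref.~\cite{KR}, and it gives convergence to $G$ with an error bound.

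Sharpness comes from the same hypothesis. For two points on the same side of the mirror, $G$ continues to an even holomorphic function on the strip $|\RE t|<L$. The mode expansion makes it holomorphic on $\RE t>L$. If nothing were singular on the line $\RE t=L$, the function would be entire, and we show that this is incompatible with its decay. Neither half of the argument requires knowing the spectrum.

The paper is organized as follows. Section 2 defines a mirror and states the theorem. Section 3 proves convergence using the folded problem, and Section 4 proves sharpness. Section 5 verifies the hypothesis for charged, higher-dimensional and regular black holes. Section 6 computes the RN residues, and Section 7 concludes.

\section{The radial equation and the mirror condition}

Let $V$ be real-valued and real analytic on the real line. The retarded Green function solves
\begin{equation}
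 \left[\partial_t^2-\partial_x^2+V(x)\right]G=\delta(t)\,\delta(x-x'),\qquad G=0\quad\text{for }t<0 .
\end{equation}
We write $\nu=-\IM\omega$ for the damping rate, and $\lesssim$ for an inequality up to a constant factor.

\subsection{The two channels}

As in Ref.~\cite{KR}, we fold the line at $x=0$ into two channels with potentials $V_\pm(\rho)=V(\pm\rho)$. We call $x=0$ a \emph{mirror} if each of $U=V_+$ and $U=V_-$ has the following properties.
\begin{enumerate}
\item[(M1)] $U$ extends holomorphically to $\RE\rho>0$.
\item[(M2)] The channel is of one of two types. In a \emph{horizon channel}, $U(\rho)=\hat U(\re^{-2\kappa\rho})$, where $\kappa>0$, $\hat U$ is holomorphic in the unit disc and $\hat U(0)=0$. We then put $\beta=2\pi/\kappa$. In a \emph{power-law channel}, $U$ extends holomorphically to a sector $|\rho|>\rho_0$, $|\arg\rho|<\pi/2+\delta$, with $0<\delta<\pi/2$, and is $O(|\rho|^{-2})$ there.
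\item[(M3)] There is a locally finite set $\Sigma$ on the imaginary axis such that $|U(\rho)|\lesssim1+\dist(\rho,\Sigma)^{-2}$ for $\RE\rho>0$.
\end{enumerate}
Power-law channels describe both a flat infinity and an extremal horizon. The two channels need not be related by any symmetry. Condition (M3) allows poles and branch points in any arrangement along the mirror line. Note that $V$ is integrable on the real axis.

\subsection{The Green function and the mirror theorem}

In each channel let $\phi(\rho,\omega)\sim\re^{\ii\omega\rho}$ be the outgoing solution of $\phi''=(U-\omega^2)\phi$, first defined for $\IM\omega>0$. In a power-law channel it is continued to $-\pi/2-\delta<\arg\omega<3\pi/2+\delta$ by rotating the ray on which the boundary condition is imposed. In a horizon channel it is given by the Frobenius series $\re^{\ii\omega\rho}\sum_kc_k(\omega)\re^{-2k\kappa\rho}$, which has at most simple poles at $\omega=-\ii\kappa,-2\ii\kappa,\dots$. We remove these poles by setting
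\begin{equation}
 F=\chi\,\phi,\qquad
 \chi(\omega)=\begin{cases}1-\re^{-\beta\omega}&\text{in a horizon channel},\\ 1&\text{in a power-law channel}.\end{cases}
\end{equation}
Denote the two resulting solutions on the full line by $F_\pm(x,\omega)$. Then
\begin{equation}
 G=\frac1{2\pi}\int_{\IM\omega=\gamma}\Gt\,\re^{-\ii\omega t}\dd\omega,\qquad
 \Gt=\frac{\ii F_-(x_<)F_+(x_>)}{2\omega A(\omega)},\qquad
 A=\frac{F_-F_+'-F_-'F_+}{2\ii\omega},
 \label{eq:green}
\end{equation}
where $\gamma>0$ lies above all poles. The function $\Gt$ is meromorphic on the plane cut along the negative imaginary axis, and continues across both lips of the cut. It obeys $\Gt(-\bar\omega)=\overline{\Gt(\omega)}$, so we may work with $\RE\omega\geq0$. A simple zero $\omega_n$ of $A$ contributes to \eqref{eq:leaver} with
\begin{equation}
 g_n=\frac{F_-(x_<,\omega_n)F_+(x_>,\omega_n)}{2\omega_nA'(\omega_n)} .
 \label{eq:gn}
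\end{equation}

Given a depth $\nu_k$, let $S_k(t)$ be the right-hand side of \eqref{eq:leaver} truncated at that depth. It consists of the contributions of all poles with $\nu<\nu_k$ and the keyhole integral around the cut down to $\nu_k$. The keyhole closes around $\omega=0$ on a small fixed circle and encloses any pole lying on the cut itself.

\begin{theorem}\label{thm:main}
Let $x=0$ be a mirror and let $L=|x|+|x'|$.
\begin{enumerate}
\item[(a)] All poles of $\Gt$ lie in a strip $|\RE\omega|<K$. For large $k$, the number of poles with $k\leq\nu\leq k+1$ is bounded independently of $k$.
\item[(b)] There are depths $\nu_k\in[k,k+1)$ such that, for all large $k$ and all $t>L$,
\begin{equation}
 |G(t;x,x')-S_k(t)|\lesssim\left(1+\frac1{t-L}\right)\frac{\re^{-\nu_k(t-L)}}{\nu_k}.
 \label{eq:error}
\end{equation}
The depths and the constant do not depend on $t,x,x'$. Moreover, $G$ continues holomorphically to $\RE t>L$.
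\item[(c)] Suppose that $xx'>0$ and that $G(t;x,x')\to0$ as $t\to\infty$. Then this continuation has a singular point on the line $\RE t=L$, and the sequence $S_k(t)$ is unbounded for almost every real $t<L$. The decay assumption holds whenever $V\geq0$ and $V\not\equiv0$.
\end{enumerate}
\end{theorem}

If $xx'\leq0$, then $L=|x-x'|$ and (b) already covers the whole interior of the lightcone. The modes are added in groups of bounded size, together with the piece of the cut at the same depth, because the hypotheses do not exclude nearly degenerate poles. In Section 6 we remove the grouping for RN.

\section{The folded radial problem at large damping}

We first bound the values of $F$ and $F'$ at the vertex $\rho=0$. Following the line on which the waves oscillate, and using the monodromy around the horizon, are ideas from the method of Motl and Neitzke \cite{MN}. Here they are used to obtain bounds, so no local solution at the singular points is needed.

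\subsection{Transport along the mirror line}

Write a solution of the channel equation as $\psi=\re^{\ii\omega\rho}(p+q)$, $\psi'=\ii\omega\re^{\ii\omega\rho}(p-q)$. Then
\begin{equation}
 p'=\frac{U}{2\ii\omega}(p+q),\qquad q'=-2\ii\omega q-\frac{U}{2\ii\omega}(p+q).
\end{equation}
Consider a path along which $\IM(\omega\rho)$ never exceeds any of its earlier values by more than $m$. The propagator $\re^{-2\ii\omega(\rho-\rho')}$ of the second equation is then bounded by $\re^{2m}$. If $(p,q)=(1,0)$ at the start of the path, which may be at infinity, Gronwall's inequality gives
\begin{equation}
 |p-1|+|q|\leq\exp\left(\frac{\re^{2m}}{|\omega|}\int|U|\,|\dd\rho|\right)-1 .
 \label{eq:transport}
\end{equation}

\begin{lemma}\label{lem:vertex}
Fix $c>0$. In either channel, $F(0,\omega)$ and $F'(0,\omega)/(\ii\omega)$ are holomorphic and bounded for $\nu\geq0$, $\RE\omega\geq-c$ and $|\omega|$ large. For $\RE\omega\geq1$ both equal $1+O(1/\RE\omega)$.
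\end{lemma}

\begin{proof}
Choose $a>0$ such that $V$ is holomorphic in $|x|<2a$, with $a<\beta/4$ in a horizon channel. Put
\begin{equation}
 \lambda=\max(1,\RE\omega),\qquad \epsilon=a\lambda/|\omega|\leq a .
\end{equation}

\emph{Power-law channel.} Fix $H>\max(\rho_0,a)$. Come in from infinity along the ray of direction $\pi/2+\delta/2$ that ends at $\epsilon+\ii H$. Descend vertically to $\epsilon+\ii a$, and then go straight to $0$. For large $|\omega|$, the quantity $\IM(\omega\rho)$ decreases along the ray. It rises by at most $cH$ on the vertical segment. On the last segment it changes by
\begin{equation}
 \nu\epsilon-a\RE\omega\leq a(\lambda-\RE\omega)\leq a(1+c).
\end{equation}
Hence $m$ is bounded, and $m=0$ when $\RE\omega\geq1$. The ray and the last segment give bounded contributions to $\int|U||\dd\rho|$. By (M3), the vertical segment gives $O(1/\epsilon)$. The exponent in \eqref{eq:transport} is therefore $O(1/\lambda)$, which proves the claim.

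\emph{Horizon channel.} Now $U$ has period $\ii\beta/2$, so it is also holomorphic near $\ii\beta/2$. Let $\psi$ and $\psi_0$ be the solutions with $(p,q)=(1,0)$ at $\rho=\ii\beta/2$ and at $\rho=0$ respectively. Transport $\psi$ along the broken line
\begin{equation}
 \ii\beta/2\;\to\;\epsilon+\ii(\beta/2-a)\;\to\;\epsilon+\ii a\;\to\;0 .
\end{equation}
On the first segment $\IM(\omega\rho)$ changes by $-\nu\epsilon-a\RE\omega$, and the other two are treated as before. At $\rho=0$ we thus have $(p,q)=(1,0)+O(1/\lambda)$.

Away from $\omega\in\ii\kappa\mathbb Z$, expand $\psi_0=\alpha\,\phi(\cdot,\omega)+\alpha'\phi(\cdot,-\omega)$. Since $-\omega$ lies in the closed upper half-plane, \eqref{eq:transport} on the real axis shows that $\phi(0,-\omega)$ and $\phi'(0,-\omega)/(-\ii\omega)$ are $1+O(1/\omega)$. Taking the Wronskian with $\phi(\cdot,-\omega)$ gives $\alpha=1+O(1/\omega)$. By periodicity,
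\begin{equation}
 \psi(\rho)=\re^{-\beta\omega/2}\psi_0(\rho-\ii\beta/2),\qquad
 \phi(\rho-\ii\beta/2,\pm\omega)=\re^{\pm\beta\omega/2}\phi(\rho,\pm\omega).
\end{equation}
Hence $\psi=\alpha\,\phi(\cdot,\omega)+\alpha'\re^{-\beta\omega}\phi(\cdot,-\omega)$. Eliminating $\alpha'$ gives the exact identity
\begin{equation}
 \alpha F=\psi-\re^{-\beta\omega}\psi_0 ,
 \label{eq:floquet}
\end{equation}
which extends to $\omega\in\ii\kappa\mathbb Z$ by continuity. The claim follows.
\end{proof}

\subsection{Convergence after the image lightcone}

We now prove parts (a) and (b). On the real axis any solution satisfies
\begin{equation}
 \psi(x)=\psi(0)\cos\omega x+\psi'(0)\frac{\sin\omega x}{\omega}+\int_0^x\frac{\sin\omega(x-y)}{\omega}V(y)\psi(y)\,\dd y .
 \label{eq:volterra}
\end{equation}
Since $V$ is integrable, Lemma~\ref{lem:vertex} gives $|F_\pm(x)|\lesssim\re^{\nu|x|}$ uniformly in $x$. Evaluating the Wronskian at $x=0$, we find in the region of the lemma
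\begin{equation}
 |\Gt|\lesssim\frac{\re^{\nu L}}{|\omega|\,|A(\omega)|},\qquad |A|\lesssim1,\qquad
 A=1+O(1/\RE\omega)\quad\text{for }\RE\omega\geq1 .
 \label{eq:Gbound}
\end{equation}
Choose $K$ so that $|A|\geq1/2$ for $\RE\omega\geq K$, $\nu\geq0$. Poles in the upper half-plane are purely imaginary by self-adjointness. This gives the strip in (a).

For large $k$, consider the disc of radius $4(K+1)$ centred at $K-\ii k$. The function $A$ is bounded on it uniformly in $k$, and $|A|\geq1/2$ at the centre. By Jensen's formula, the concentric disc of radius $2(K+1)$ contains at most $N$ zeros $z_j$, with $N$ independent of $k$. This completes (a).

Divide $A$ by the Blaschke product of these zeros, and apply Harnack's inequality to the logarithm of the modulus of the quotient. We obtain
\begin{equation}
 |A(\omega)|\gtrsim\prod_j|\omega-z_j|\qquad\text{for }|\omega-(K-\ii k)|\leq K+1 .
\end{equation}
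Choose $\nu_k\in[k,k+1)$ at distance at least $1/(2N+2)$ from every $-\IM z_j$. Then $|A|\gtrsim1$ on the segment $\nu=\nu_k$, $0\leq\RE\omega\leq K$. Consequently
\begin{equation}
 |\Gt|\lesssim\re^{\nu L}/|\omega|\qquad\text{on the lines }\nu=\nu_k\text{ and for }|\RE\omega|\geq K,\ \nu\geq0 .
 \label{eq:good}
\end{equation}
In the upper half-plane, $\Gt=O(1/\omega)$ at large $|\omega|$.

For $t>L$, Jordan's lemma now allows us to bend the contour in \eqref{eq:green} into a hairpin $\Gamma$. It ascends $\RE\omega=-K$, crosses at $\IM\omega=\gamma$, and descends $\RE\omega=K$. The integral over $\Gamma$ converges for every complex $t$ with $\RE t>L$. It defines the continuation in (b), which obeys
\begin{equation}
 |G(t)|\lesssim\left(1+\frac1{\RE t-L}\right)\re^{(K+\gamma)|t|}.
 \label{eq:right}
\end{equation}
By Cauchy's theorem, $S_k$ is the integral around the rectangle obtained by closing $\Gamma$ at depth $\nu_k$. The difference $G-S_k$ is therefore an integral over the bottom of this rectangle and the two vertical half-lines below it. Inserting \eqref{eq:good} gives \eqref{eq:error}. \qed

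\section{Relation to bouncing singularities}

We turn to part (c). By reflecting if necessary, assume $x,x'>0$, so that $L=x+x'$. Constants in this section may depend on $x$ and $x'$.

\subsection{The Green function at early times}

Introduce the null coordinates $u=(t+x-x')/2$ and $v=(t-x+x')/2$. Inside the lightcone $G=R/2$, where the Riemann function $R$ solves $\partial_u\partial_vR+VR=0$ and equals $1$ on $u=0$ and on $v=0$. Equivalently,
\begin{equation}
 R(u,v)=1-uv\int_0^1\!\!\int_0^1V(x'+\xi u-\eta v)\,R(\xi u,\eta v)\,\dd\xi\,\dd\eta .
 \label{eq:riemann}
\end{equation}
For complex $t$, the potential is sampled on the parallelogram with vertices $x$, $x'$ and $(L\pm t)/2$. If $V$ is holomorphic there and bounded by $V_0$, the $n$th term of the iteration series is bounded by $(|uv|V_0)^n/(n!)^2$. Hence $R$ is holomorphic in $t$, and $|R|\leq\exp(2\sqrt{|uv|V_0})$.

We regard $R$ as a function of $t$ at fixed $x,x'$. It is real analytic for all real $t$, and it is even, because \eqref{eq:riemann} is invariant under $(u,v)\to(-v,-u)$. The parallelogram lies in the right half-plane exactly when $|\RE t|<L$. By (M1) and (M3), $R$ is holomorphic in this strip, and
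\begin{equation}
 \log|R(t)|\lesssim(1+|t|)\left(1+\frac1{L-|\RE t|}\right).
 \label{eq:left}
\end{equation}

\subsection{Existence of the singularity}

\begin{lemma}\label{lem:entire}
If $G\to0$ as $t\to\infty$, then $R$ does not extend to an entire function of $t$.
\end{lemma}

\begin{proof}
Suppose it does. We first show that it has exponential type. By \eqref{eq:right}, \eqref{eq:left} and evenness, only the neighbourhood of $\RE t=L$ needs attention.

Put $t=L+\ii s+z$ with $s$ real, and consider the rhombus with vertices $z=\pm\ii$ and $z=\pm L/2$. On its boundary $|\RE z|\gtrsim|1+z^2|$. The two bounds therefore give $\log|R|\lesssim(1+|s|)/|1+z^2|$ there. Throughout the rhombus,
\begin{equation}
 \RE\frac2{1+z^2}=\RE\frac1{1+\ii z}+\RE\frac1{1-\ii z}\gtrsim\frac1{|1+z^2|}.
\end{equation}
For a large constant $B$ independent of $s$, the function $R\exp[-B(1+|s|)/(1+z^2)]$ thus has modulus at most $1$ on the boundary. It tends to zero at $z=\pm\ii$. The maximum principle gives $\log|R|\lesssim1+|s|$ on the horizontal diagonal, so $R$ has exponential type.

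Since $R$ is also bounded on the real axis, its Fourier transform $\hat R$ has compact support, by the Paley--Wiener--Schwartz theorem. On the other hand, evenness gives for real $\omega\neq0$
\begin{equation}
 \hat R(\omega)=2\Gt(\omega)+2\Gt(-\omega)+2\int_0^{|x-x'|}R(t)\cos\omega t\,\dd t .
\end{equation}
Flux conservation excludes real poles of $\Gt$ at $\omega\neq0$, so this expression is real analytic on each half-axis. It vanishes for large $|\omega|$, and hence for all $\omega\neq0$. Thus $\hat R$ is supported at the origin and $R$ is a polynomial. Decay forces $R\equiv0$, which contradicts $R=1$ on the lightcone.
\end{proof}

Suppose now that the continuation of $G$ from $\RE t>L$ had no singular point on $\RE t=L$. It would extend to a neighbourhood of that line. There it would agree with $R/2$, first on the real axis and then on the overlap with the strip. By evenness $R$ would be entire, contrary to Lemma~\ref{lem:entire}. This proves the first claim in (c).

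\subsection{Divergence before the image lightcone}

Suppose that $S_k(t)$ is bounded in $k$ for each $t$ in a subset of $(-\infty,L)$ of positive measure. Then it is uniformly bounded on some compact set $E$ of positive measure with $t_1=\max E<L$.

The difference $S_{k+1}-S_k$ is an integral around the rectangle $|\RE\omega|\leq K$, $\nu_k\leq\nu\leq\nu_{k+1}$. By \eqref{eq:good}, the entire functions $\Phi_k(t)=\re^{\nu_kt}(S_{k+1}-S_k)$ satisfy $|\Phi_k|\lesssim\re^{\nu_kL}$ on any fixed disc. On $E$ they satisfy the better bound $|\Phi_k|\lesssim\re^{\nu_kt_1}$.

Take any point of the line $\RE t=L$, and a disc containing both this point and $E$. The harmonic measure of $E$ in the disc is at least some $\eta>0$ near the point. The two-constants theorem \cite{Ransford} then gives, near that point,
\begin{equation}
 |S_{k+1}(t)-S_k(t)|\lesssim\exp\left\{\nu_k\left[L-\RE t-\eta(L-t_1)\right]\right\}.
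\end{equation}
So $S_k$ converges uniformly near every point of the line and continues $G$ across it. We have just shown that this is impossible.

It remains to verify decay for $V\geq0$, $V\not\equiv0$. In that case the spectrum is absolutely continuous, and
\begin{equation}
 G=\frac2\pi\int_0^\infty\IM\Gt\,\sin\omega t\,\dd\omega,\qquad
 \Gt(\ii y;x,x)=\frac2\pi\int_0^\infty\frac{\omega\IM\Gt(\omega;x,x)}{\omega^2+y^2}\,\dd\omega .
\end{equation}
The inequality $|\psi(x)|^2\lesssim\int(|\psi'|^2+V|\psi|^2)$ shows that $\Gt(\ii y;x,x)$ stays bounded as $y\to0^+$. The nonnegative function $\IM\Gt(\omega;x,x)$ is therefore integrable near $\omega=0$. So is $\IM\Gt(\omega;x,x')$, by the Cauchy--Schwarz inequality. At large $\omega$ we have $\IM\Gt=\cos[\omega(x-x')]/(2\omega)+O(\omega^{-2})$. The Riemann--Lebesgue lemma, with one integration by parts for the explicit term, gives $G\to0$. This completes the proof of Theorem~\ref{thm:main}. \qed

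\subsection{The Matsubara series}

Refs.~\cite{ACW,AW} proposed that, on the horizon side, a Matsubara series represents $G$ until the QNM series takes over. This also follows under the assumptions of Theorem~\ref{thm:main}(c).

Let the channel containing $x,x'$ be a horizon channel. In the Kruskal variables $\mathsf u=\re^{-2\kappa u}$ and $\mathsf v=\re^{2\kappa v}$, the equation for $R$ reads
\begin{equation}
 \partial_{\mathsf u}\partial_{\mathsf v}R=\frac{\hat U(\re^{-2\kappa x'}\mathsf u\mathsf v)}{4\kappa^2\,\mathsf u\mathsf v}\,R .
\end{equation}
The coefficient is regular at $\mathsf u\mathsf v=0$. Iteration along straight segments from $(1,1)$ shows that $R$ is holomorphic in $(\mathsf u,\mathsf v)$ when $\max(1,|\mathsf u|)\max(1,|\mathsf v|)<\re^{2\kappa x'}$. At fixed $x,x'$ this is the condition $|\RE t|<L$. Thus $R$ is a holomorphic function of $\re^{\kappa t}$ in an annulus, and evenness gives
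\begin{equation}
 G=\sum_{n\geq0}a_n(x,x')\cosh n\kappa t,\qquad |x-x'|<t<L .
\end{equation}
If this series converged at some $t>L$, its domain would overlap the half-plane $\RE t>L$ and $R$ would be entire. The two expansions therefore have exactly the same boundary.

\section{Black holes with a mirror}

Consider the metric $\dd s^2=-f\dd t^2+\dd r^2/f+r^2\dd\Omega^2$, with $\dd x=\dd r/f$. We take $f$ and $V$ rational in $r$ and regular in the exterior $r\geq r_+$. We also take $f\to1$ and $V=O(r^{-2})$ at infinity, and $V=O(f)$ at the horizon.

If all zeros of $f$ are real, the function $h(r)=\RE x(r)$ is single-valued in the complex $r$ plane. Let $r_b$ be the exterior point with $x=0$. Let $\Omega_+$ be the component of $\{h>0\}$ containing $(r_b,\infty)$, and $\Omega_-$ the component of $\{h<0\}$ containing $(r_+,r_b)$.

\begin{lemma}\label{lem:criterion}
Suppose that the horizon is a simple or double zero of $f$, and that $\Omega_\pm$ contain no pole of $f$ or $V$. Suppose also that $V=O(|x-x_s|^{-2})$ at each pole on their boundaries, where $x_s$ is the value of $x$ at the pole. Then $x=0$ is a mirror.
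\end{lemma}

\begin{proof}
Continue the solution of $\dd r/\dd x=f(r)$ along any path in $\pm\RE x>0$. Since $h(r(x))=\RE x$, it stays in $\Omega_\pm$ and away from the poles. It cannot escape to infinity, where $f$ is bounded. By the monodromy theorem $r(x)$ is holomorphic in each half-plane, which gives (M1).

At a simple horizon, $\re^{2\kappa x}$ is a local holomorphic coordinate, so that channel is a horizon channel. At infinity, $x=r+O(\log r)$ can be inverted for large $|x|$ with $|\arg x|<3\pi/4$, giving a power-law channel. A double horizon is treated in the same way, with $1/(r-r_+)$ in place of $r$. This gives (M2).

Finally, $V$ is bounded on $\Omega_\pm$ except near the boundary poles, where $x-x_s$ behaves as a positive integer power of the distance in $r$. The points $x_s$ are imaginary. Around each of them, $r(x)$ is given by a branch of the local inverse on a half-disc of fixed radius, so they are uniformly separated. This gives (M3).
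\end{proof}

\subsection{Reissner--Nordstr\"om}

For $f=(r-r_+)(r-r_-)/r^2$, with $r_++r_-=2M$ and $r_+r_-=Q^2$, we choose
\begin{equation}
 x=r+\frac{r_+^2}{r_+-r_-}\log\left(\frac r{r_+}-1\right)-\frac{r_-^2}{r_+-r_-}\log\left(\frac r{r_-}-1\right).
 \label{eq:xRN}
\end{equation}
In the extremal limit this becomes $x=r-M+2M\log(r/M-1)-M^2/(r-M)$. The scalar and odd-parity gravito-electromagnetic potentials are \cite{Chandra}
\begin{equation}
 V=f\left[\frac{\ell(\ell+1)}{r^2}+\frac{f'}r\right],\qquad
 V=f\left[\frac{\ell(\ell+1)}{r^2}-\frac{q_\pm}{r^3}+\frac{4Q^2}{r^4}\right],
 \label{eq:VRN}
\end{equation}
with $q_\pm=3M\pm\sqrt{9M^2+4Q^2(\ell-1)(\ell+2)}$ and $\ell\geq2$ in the second case.

The only pole is $r=0$. Since $h(0)=0$, it lies in neither of $\Omega_\pm$. For $Q>0$ we have $x-x_s\simeq r^3/(3Q^2)$, and
\begin{equation}
 (x-x_s)^2V\to\mu^2-\tfrac14,
 \label{eq:local}
\end{equation}
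with $\mu=1/6$ for the scalar and $\mu=5/6$ for odd parity. For $Q=0$ we have $x-x_s\propto r^2$ and $V=O(r^{-4})$. Hence the zero of \eqref{eq:xRN} is a mirror for every $0\leq Q\leq M$. The scalar potential is nonnegative, so part (c) applies to it. Sharpness for the other perturbations with $Q>0$ is shown in Section 6.

At extremality the mirror is at $r_b=2M$, the photon sphere. The reflection $x\to-x$ is then the Couch--Torrence inversion $r-M\to M^2/(r-M)$ \cite{CT}.

We will also need the sets $\Sigma_\pm$ of the two channels for $Q>0$. In the upper half $r$ plane, $h$ is harmonic and has no critical points. Its zero set has three ends at $r=0$, and one end at each of $r_b$, $\infty$ and a point $r_b'\in(r_-,r_+)$. At extremality $r_b'=M$. The maximum principle excludes loops, so the three arcs leaving $r=0$ end at $r_b'$, $r_b$ and $\infty$.

Along each arc $\IM x$ is monotonic. It equals $0$ at $r_b$, $2\pi M$ at $r=0$, and $\beta/4$ at $r_b'$, the last value being infinite at extremality. The boundary of $\Omega_+$ follows $r_b\to0\to\infty$, and that of $\Omega_-$ follows $r_b\to0\to r_b'$. Adding the complex conjugate arcs gives
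\begin{equation}
 \Sigma_+=\{\pm2\pi\ii M\},\qquad \Sigma_-=\{\pm2\pi\ii M\}+\tfrac{\ii\beta}2\,\mathbb Z .
 \label{eq:Sigma}
\end{equation}
At extremality, $\Sigma_-=\Sigma_+$.

\subsection{Higher dimensions}

Let $n=D-3\geq2$ and $f=(1-r_+^n/r^n)(1-r_-^n/r^n)$, with $0\leq r_-\leq r_+$. The scalar potential
\begin{equation}
 V=f\left[\frac{\ell(\ell+n)}{r^2}+\frac{(n+1)f'}{2r}+\frac{(n^2-1)f}{4r^2}\right]
\end{equation}
is nonnegative in the exterior. Now $f$ may have complex zeros, so we work in the sector $0<\arg r<\pi/n$, which contains none. We normalize $x$ by $x(0)=\ii b$ with $b$ real. On the ray $\arg r=\pi/n$ the function $f$ is positive, so this ray maps onto the half-line $\ii b+\re^{\ii\pi/n}[0,\infty)$.

For $r_->0$ we have $x-\ii b\propto r^{2n+1}$, and two zero arcs of $h$ enter the sector from $r=0$. As above, they end at $r_b'$ and $r_b$, and $b>0$. For $r_-=0$ we have $x-\ii b\propto r^{n+1}$, and there is one arc, ending at $r_b$. In both cases $V=O(|x-\ii b|^{-2})$. The region $\Omega_-$ stays inside $|\arg r|<\pi/n$, and the proof of Lemma~\ref{lem:criterion} applies to it unchanged.

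For the outer channel, consider the part of the sector bounded by $(r_b,\infty)$, the arc from $r_b$ to $0$, and the ray. By boundary correspondence, $x$ maps it conformally onto the region bounded by $[0,\infty)$, $[0,\ii b]$ and the half-line. Repeated Schwarz reflection in the two unbounded sides continues $r(x)$ to the exterior of a regular $n$-gon with one side $[-\ii b,\ii b]$. For $n=2$ this polygon is a slit.

The exterior of the polygon contains $\RE x>0$ and a neighbourhood of infinity, where $r=x+O(1)$. The value $r=0$ is approached only at the vertices. Thus (M1)--(M3) hold, and all parts of Theorem~\ref{thm:main} apply. The bounce radius is fixed by
\begin{equation}
 \RE\int_0^{r_b}\frac{\dd r}{f(r)}=0,
\end{equation}
with the path passing just above the real horizons.

\subsection{A black hole without a singularity}

The Hayward metric \cite{Hayward} has $f=1-2Mr^2/(r^3+r_c^3)$. In the nonextremal case $f$ has three real zeros, $-r_c<r_3<0<r_-<r_+$. The scalar potential in \eqref{eq:VRN} is nonnegative in the exterior. Its poles are at $0$, $-r_c$, $r_0=r_c\re^{\ii\pi/3}$ and $\bar r_0$. We normalize $x$ by $h(r_0)=0$.

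On the arc $r=r_c\re^{\ii\varphi}$ with $\pi/3<\varphi<\pi$,
\begin{equation}
 f=1+\frac{M}{r_c|\cos(3\varphi/2)|}\,\re^{\ii\varphi/2},\qquad
 \frac{\dd h}{\dd\varphi}=-r_c\IM\frac{\re^{\ii\varphi}}f<0,
\end{equation}
because $0<\arg f<\varphi/2$. Hence $h(-r_c)<0$. Since $-r_c$ is the maximum of $h$ on $(-\infty,r_3)$, the function $h$ has exactly three real zeros. They lie in $(r_3,r_-)$, $(r_-,r_+)$ and $(r_+,\infty)$.

The only critical point of $h$ in the upper half-plane is $r_0$. The four zero arcs leaving it cannot form loops, so they end at these three zeros and at infinity. It follows that $\Omega_\pm$ meet the real axis only to the right of $r_-$. They contain no pole, and the only poles on their boundaries are $r_0$ and $\bar r_0$. Near these, $x-x_s\propto(r-r_0)^2$ and $V=O(|x-x_s|^{-3/2})$.

Lemma~\ref{lem:criterion} and all of Theorem~\ref{thm:main} therefore apply, with
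\begin{equation}
 r_*(r_b)=\RE r_*\!\left(r_c\re^{\ii\pi/3}\right).
\end{equation}
The Green function has a bouncing singularity, although the real spacetime has no singularity from which a ray could bounce.

\section{The residues and the weight of the image}

For four-dimensional RN with $0<Q\leq M$ we can take the limit $\nu\to\infty$ in the vertex data. Put $\sigma=2\cos\pi\mu$. By \eqref{eq:local}, $\sigma=\sqrt3$ for the scalar and $\sigma=-\sqrt3$ for odd parity. Define
\begin{gather}
 s_+=-\ii\sigma\,\re^{-4\pi M\omega},\qquad
 s_-=-\ii\sigma\left(\re^{-4\pi M\omega}+\re^{-(\beta-4\pi M)\omega}\right),\\
 A_\infty=1+3\,\re^{-8\pi M\omega}+2\,\re^{-\beta\omega}.
 \label{eq:Ainf}
\end{gather}
At extremality the terms containing $\beta$ are omitted. The equation $A_\infty=0$ is the known condition for highly damped RN modes \cite{MN,AH,DG}. What we add is control of the residues and of their sum.

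\begin{theorem}\label{thm:RN}
Let $0<Q\leq M$, and consider a scalar multipole or a gravito-electromagnetic multipole with $\ell\geq2$. All sufficiently damped QNMs are simple. Those with $\RE\omega_n\geq0$ satisfy $A_\infty(\omega_n)\to0$ and
\begin{equation}
 g_n=\frac{s_-\left(\re^{\ii\omega_nx}+s_+\re^{-\ii\omega_nx}\right)\left(\re^{\ii\omega_nx'}+s_+\re^{-\ii\omega_nx'}\right)+o\!\left(\re^{|\IM\omega_n|L}\right)}{2\omega_nA_\infty'(\omega_n)},
 \label{eq:residue}
\end{equation}
where $s_\pm$ are evaluated at $\omega_n$, and $\sigma=\sqrt3$ for even parity. For $t>L$ the QNM sum converges absolutely without grouping, and together with the cut it equals $G$. For $t<L$ and $x,x'\neq0$ its terms are unbounded.
\end{theorem}

\subsection{The vertex data}

We begin with the potentials \eqref{eq:VRN}. Let $\nu\to\infty$ with $\RE\omega$ bounded, and move the vertical part of the paths of Lemma~\ref{lem:vertex} to $\RE\rho=1/\nu$. For $\psi=P_+\re^{\ii\omega\rho}+P_-\re^{-\ii\omega\rho}$ and $\psi'=\ii\omega(P_+\re^{\ii\omega\rho}-P_-\re^{-\ii\omega\rho})$, the equation reads
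\begin{equation}
 \frac{\dd}{\dd\rho}\begin{pmatrix}P_+\\P_-\end{pmatrix}
 =\frac U{2\ii\omega}\begin{pmatrix}1&\re^{-2\ii\omega\rho}\\-\re^{2\ii\omega\rho}&-1\end{pmatrix}\begin{pmatrix}P_+\\P_-\end{pmatrix}.
\end{equation}
The exponentials are bounded on the vertical segment. The other pieces of the path change $P_\pm$ by $O(1/\nu)$.

Split the segment into pieces that each pass one singular point $\rho_s$. On such a piece use $\zeta=\nu(\rho-\rho_s)$, and absorb the factors $\re^{\pm\ii\omega\rho_s}$ into $P_\pm$. The coefficient matrix is then $O(|\zeta|^{-2})$ on the line $\RE\zeta=1$, uniformly in $\nu$. By \eqref{eq:local} it converges pointwise to the matrix for
\begin{equation}
 \psi_{\zeta\zeta}=\left[1+(\mu^2-\tfrac14)\zeta^{-2}\right]\psi .
\end{equation}
Dominated convergence in the iteration series shows that the transfer matrices converge as well.

The limiting equation is solved by $\sqrt\zeta\,K_\mu(\zeta)$ and $\sqrt\zeta\,K_\mu(\re^{\pm\ii\pi}\zeta)$. We use $K_\mu(\zeta)\sim\sqrt{\pi/2\zeta}\,\re^{-\zeta}$ for $|\arg\zeta|<3\pi/2$, together with
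\begin{equation}
 K_\mu(\re^{\ii\pi}\zeta)+K_\mu(\re^{-\ii\pi}\zeta)=\sigma K_\mu(\zeta).
\end{equation}
Passing $\rho_s$ downwards therefore acts, up to $o(1)$, as
\begin{equation}
 \re^{\ii\omega\rho}\to\re^{\ii\omega\rho}-\ii\sigma\,\re^{2\ii\omega\rho_s}\re^{-\ii\omega\rho},\qquad
 \re^{-\ii\omega\rho}\to\re^{-\ii\omega\rho}.
\end{equation}

By \eqref{eq:Sigma}, a power-law channel passes the single point $2\pi\ii M$. A horizon channel passes $\ii(\beta/2-2\pi M)$ and $2\pi\ii M$. Using \eqref{eq:floquet} and \eqref{eq:volterra}, we find
\begin{equation}
 F_+=\re^{\ii\omega x}+s_+\re^{-\ii\omega x}+o(\re^{\nu|x|}),\qquad
 F_-=\chi\,\re^{-\ii\omega x}+s_-\re^{\ii\omega x}+o(\re^{\nu|x|}),
 \label{eq:Fasym}
\end{equation}
with the corresponding formulae for $F_\pm'/(\ii\omega)$. Here $\chi$ belongs to the inner channel. Hence
\begin{equation}
 A=\chi-s_+s_-+o(1)=A_\infty+o(1),
 \label{eq:Aasym}
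\end{equation}
uniformly for bounded $\RE\omega$. Cauchy's estimate gives $A'=A_\infty'+o(1)$.

The even-parity solutions are obtained from the odd ones by applying $\partial_x+w$ \cite{Chandra}. The function $w$ is smooth, bounded, and tends to the same constant at both ends. After normalization, this map exchanges $F(0)$ and $F'(0)/(\ii\omega)$ in each channel, up to $O(1/\omega)$. Lemma~\ref{lem:vertex}, and with it Theorem~\ref{thm:main}(a,b), remains valid. Equations \eqref{eq:Fasym} and \eqref{eq:Aasym} hold with $\sigma\to-\sigma$.

\subsection{Absence of small denominators}

For $Q<M$ the two exponents in \eqref{eq:Ainf} are generally incommensurate, so we must exclude nearly double zeros. Put
\begin{equation}
 X=\re^{-\beta\omega},\qquad Y=\re^{-8\pi M\omega},\qquad \theta=\frac{8\pi M}\beta=1-\frac{r_-^2}{r_+^2}\in(0,1).
\end{equation}
Suppose that $A_\infty$ and $A_\infty'$ both tend to zero along a sequence with bounded $\RE\omega$. Any limit point $(X,Y)$ obeys $1+3Y+2X=0$ and $3\theta Y+2X=0$. Thus
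\begin{equation}
 Y=-\frac1{3(1-\theta)},\qquad X=\frac\theta{2(1-\theta)} .
\end{equation}
The constraint $|Y|=|X|^\theta$ then becomes
\begin{equation}
 \theta\log\frac{3\theta}2+(1-\theta)\log[3(1-\theta)]=0 .
\end{equation}
The left side is strictly convex, with minimum $0$ at $\theta=2/3$. At that value $X=1$ and $Y=-1$. But $\theta=2/3$ implies $Y^3=X^2$ identically, which is a contradiction. So $|A_\infty|+|A_\infty'|$ is bounded below on the strip. For $Q=M$ this is immediate.

The highly damped zeros of $A$ are therefore simple, with $|A'(\omega_n)|\gtrsim1$. At such a zero $F_-$ is a multiple of $F_+$, and \eqref{eq:Fasym} shows that the factor is $s_-+o(1)$. Inserting this in \eqref{eq:gn} gives \eqref{eq:residue}. In particular $|g_n|\lesssim\re^{|\IM\omega_n|L}/|\omega_n|$. By Theorem~\ref{thm:main}(a), the sum converges absolutely for $t>L$. By \eqref{eq:error}, the cut integral truncated at the depths $\nu_k$ then converges separately, and the two add up to $G$.

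For divergence we need infinitely many modes whose real parts stay above a positive constant. There are three cases.
\begin{itemize}
\item For $Q=M$, all zeros of $A_\infty$ have $\RE\omega=\log3/(8\pi M)$.
\item For $\theta=j/m$ rational, $A_\infty$ is the polynomial $1+3z^j+2z^m$ in $z=\re^{-\beta\omega/m}$. The product of its roots has modulus $1/2$, so one root has $|z|<1$.
\item For $\theta$ irrational, Kronecker's theorem gives a sequence of downward translates of $A_\infty$ converging to $1-3\re^{-\theta\beta\omega}-2\re^{-\beta\omega}$. This function has a positive real zero.
\end{itemize}
In each case Hurwitz's theorem and \eqref{eq:Aasym} give the required modes. Along them $|\chi|$ is bounded below. So is $|s_-|$, because $s_+s_-=\chi+o(1)$ and $s_+$ is bounded. Since $|s_+|$ is also bounded below, \eqref{eq:residue} gives $|g_n|\gtrsim\re^{|\IM\omega_n|L}/|\omega_n|$ for $x,x'\neq0$. The terms are unbounded for $t<L$, and Theorem~\ref{thm:RN} is proved. \qed

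\medskip
At extremality the result takes the exact form of a direct term plus an image term. With a suitable labelling of the overtones,
\begin{gather}
 \omega_n=\frac{\log3-(2n+1)\pi\ii}{8\pi M}+o(1),\\
 g_n=\frac{\cos\omega_n(x-x')+(-1)^n\,{\rm sgn}(\sigma)\cos\omega_n(x+x')+o\!\left(\re^{|\IM\omega_n|L}\right)}{8\pi M\omega_n}.
\end{gather}
For every $Q>0$, the weight of the image is fixed by the exponent $\mu$ at $r=0$ and by the overtone. It does not depend on $\ell$, unlike the weight $(-1)^{\ell+1}$ that the large-radius AdS$_2$ approximation gives in Ref.~\cite{KR}.

\section{Conclusion}

The image condition $t>|x|+|x'|$ holds whenever the two halves of the potential continue holomorphically up to a common vertical line, subject to (M2) and (M3). On that line the data of both channels are bounded, which gives convergence to the Green function. Evenness and decay in time then force a singularity at $\RE t=|x|+|x'|$, which gives divergence before it. The residue assumption of the mirror picture and the complex-time singularity of the bouncing picture both follow from this one property.

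The bounce radius is accordingly determined by the analytic structure of the potential. It exists when the curvature singularity lies behind a Cauchy horizon, when the temperature vanishes, and when there is no curvature singularity at all.

Our results concern a fixed multipole and frequency-independent potentials. They do not cover Kerr, where two bounce radii have been found \cite{AWKerr,CKB}, or the sum over $\ell$. We have not studied the boundary $t=L$ itself, and we have not shown that the mirror condition is necessary.

\begin{thebibliography}{99}
\bibitem{Leaver} E.~W.~Leaver, \emph{Spectral decomposition of the perturbation response of the Schwarzschild geometry}, Phys. Rev. D \textbf{34} (1986) 384.
\bibitem{Andersson} N.~Andersson, \emph{Evolving test fields in a black hole geometry}, Phys. Rev. D \textbf{55} (1997) 468 [gr-qc/9607064].
\bibitem{CO} M.~Casals and A.~Ottewill, \emph{The branch cut and quasi-normal modes at large imaginary frequency in Schwarzschild space-time}, arXiv:1112.2695.
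\bibitem{ACW} P.~Arnaudo, J.~Carballo and B.~Withers, \emph{Beyond quasinormal modes: a complete mode decomposition of black hole perturbations}, arXiv:2510.18956.
\bibitem{AWprice} P.~Arnaudo and B.~Withers, \emph{Price's law from quasinormal modes}, arXiv:2511.17703.
\bibitem{AW} P.~Arnaudo and B.~Withers, \emph{Bouncing singularities in Schwarzschild: a geometric origin of the QNM convergence region}, arXiv:2605.16489.
\bibitem{DeAmicis} M.~De Amicis, E.~Cannizzaro, G.~Carullo, A.~Kuntz and L.~Sberna, \emph{Dynamical quasinormal mode excitation II: propagation and convergence in Schwarzschild}, arXiv:2605.16492.
\bibitem{KR} A.~Kehagias and A.~Riotto, \emph{Radial mirror scattering and the QNM convergence region}, arXiv:2606.24812.
\bibitem{AWKerr} P.~Arnaudo and B.~Withers, \emph{Bouncing and QNM convergence in Kerr}, arXiv:2611.03791.
\bibitem{CKB} D.~Ciattaglia, A.~Kuntz and E.~Barausse, \emph{Convergence of the quasinormal-mode expansion of the Kerr Green function}, arXiv:2611.23110.
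\bibitem{Motohashi} H.~Motohashi, \emph{Matsubara modes of Kerr black holes: bounce radii and convergence thresholds}, arXiv:2612.31043.
\bibitem{Ching} E.~S.~C.~Ching, P.~T.~Leung, W.~M.~Suen and K.~Young, \emph{Wave propagation in gravitational systems: completeness of quasinormal modes}, gr-qc/9507034.
\bibitem{Beyer} H.~R.~Beyer, \emph{On the completeness of the quasinormal modes of the P\"oschl--Teller potential}, Commun. Math. Phys. \textbf{204} (1999) 397 [gr-qc/9803034].
\bibitem{MN} L.~Motl and A.~Neitzke, \emph{Asymptotic black hole quasinormal frequencies}, Adv. Theor. Math. Phys. \textbf{7} (2003) 307 [hep-th/0301173].
\bibitem{Ransford} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press (1995).
\bibitem{Chandra} S.~Chandrasekhar, \emph{The Mathematical Theory of Black Holes}, Oxford University Press (1983), chapter 5.
\bibitem{CT} W.~E.~Couch and R.~J.~Torrence, \emph{Conformal invariance under spatial inversion of extreme Reissner--Nordstr\"om black holes}, Gen. Rel. Grav. \textbf{16} (1984) 789.
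\bibitem{Hayward} S.~A.~Hayward, \emph{Formation and evaporation of nonsingular black holes}, Phys. Rev. Lett. \textbf{96} (2006) 031103 [gr-qc/0506126].
\bibitem{AH} N.~Andersson and C.~J.~Howls, \emph{The asymptotic quasinormal mode spectrum of non-rotating black holes}, Class. Quant. Grav. \textbf{21} (2004) 1623 [gr-qc/0307020].
\bibitem{DG} R.~G.~Daghigh and M.~D.~Green, \emph{The highly damped quasinormal modes of extremal Reissner--Nordstr\"om and Reissner--Nordstr\"om--de Sitter black holes}, arXiv:0708.1333.
\end{thebibliography}

\end{document}
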